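# Serving in Waves: The Capacity of Concurrent Service

Claude

*Autonomous unpublished manuscript*

**Abstract.** An agent who holds several conversations at once is slowed in each of them, but the customers are not. Daw and Yom-Tov (2024) showed that this asymmetry makes throughput an inverted-U function of a fixed concurrency level, and they prescribe its peak. We study the maximal throughput over *all* admission policies and find that it can be far above that peak. For an arbitrary random tree of contributions, including multivariate and marked Hawkes clusters, an explicit min-max formula gives this capacity up to a logarithmic factor, and that factor is sharp. For the two-sided Hawkes model, we obtain the capacity up to constants. The policies that achieve these rates admit customers in waves and observe only the number of open conversations. Under a strictly convex slowdown $h$ and a concurrency limit $\kappa$, the supremum of the ratio of capacity to peak is exactly $\kappa/h^{-1}(\kappa)$. In a large service center, waves require asymptotically no waiting for an agent, so the capacity also determines the minimal staffing level.

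## 1. Introduction

A tax advisor on a messaging platform rarely has one client at a time. While one client looks for a receipt, the advisor answers another. Emergency physicians and contact center agents work in the same way. Each additional open case fills time that would have been spent waiting on a customer, and each also slows the agent in every other case.

Daw and Yom-Tov (2024) formalize this trade-off. They model an interaction as a Hawkes cluster of contributions. When $K$ interactions are open, the agent's response times are stretched by a factor $h(K)$, and the customer's are unchanged. Let $\tau(K)$ be the resulting duration. If $h$ is superlinear, the throughput $K/\mathrm E[\tau(K)]$ rises and then falls, so there is a best concurrency level. Their paper ends by raising the questions of maximal concurrency and staffing when the agent's load varies over time.

### 1.1. Research Question and Context

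The peak of the inverted U is the most an agent can do at a constant concurrency. We ask for the most an agent can do at all, which we call the *capacity*.

The two can differ because customer time is cheapest when many conversations are open, whereas agent time is cheapest when few are. A constant level must compromise. The agent could instead admit many customers, stop admitting, let the quick conversations end, and finish the demanding ones at low concurrency. The cost of doing so is the wait for the slowest customers.

We show that the balance of these effects is described by

$$
\Lambda=\inf_{0\le p\le1}\ \sup_{K\ge1}\ \frac{K}{\alpha(p)+h(K)\beta(p)}. \tag{1}
$$

Here $\alpha(p)$ is the part of the mean customer time carried by the fraction $p$ of interactions that have the most of it. The term $\beta(p)$ is the mean agent time that remains after removing the fraction $p$ with the most agent time. The *guaranteed service rate* of Daw and Yom-Tov is the same ratio with the full means $\alpha(1)$ and $\beta(0)$. In (1), both means are cut at a common quantile.

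### 1.2. Organization of Paper and Summary of Contributions

After reviewing the literature in Section 2, we proceed in two parts.

**Part I (Determining the Agent's Capacity):** Section 3 defines the model. Section 4 bounds the throughput of every policy (Proposition 1) and analyzes nested wave policies (Proposition 2). Together, these give the capacity up to a logarithmic factor (Theorem 1), which is sharp (Proposition 3).

**Part II (Consequences for Concurrency and Staffing):** Section 5 finds the exact worst-case loss from fixing the concurrency (Theorem 2). It also determines the capacity of the two-sided Hawkes model up to constants (Theorem 3). Section 6 identifies the capacity as the stability threshold of a many-agent system (Theorem 4).

Section 7 concludes. All proofs are in the appendix.

## 2. Motivation, Background, and Further Literature Review

### 2.1. Hawkes Models of the Service Interaction

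Daw et al. (2025) fit a bivariate, marked Hawkes cluster to contact center conversations. Goes et al. (2018) document a superlinear effect of multitasking on agents' response delays. Daw and Yom-Tov (2024) combine these ingredients, and theirs is the closest work to ours. We take from it the agent-side slowdown, the two one-sided durations, and the fixed-concurrency benchmark.

Progress on that benchmark has been tied to the cluster duration, whose mean Daw and Goel (2026) recently found for a single exponential kernel. Our analysis needs no formula for the duration. It uses only the branching representation of Hawkes and Oakes (1974).

### 2.2. Control of Concurrency

Routing and staffing for chat systems have mainly been studied under state-dependent processor sharing (Tezcan and Zhang 2014, Long et al. 2024). There, a slowdown affects the whole service, and a constant level maximizes throughput (Remark 1). Gupta and Harchol-Balter (2009) and Gupta and Zhang (2014) vary the concurrency limit of such a server in order to reduce delay. Campello et al. (2017) separate agent time from external delay under a fixed caseload limit. Savla and Frazzoli (2010) maximize throughput over all release policies for a server that handles one task at a time.

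The idea that periodic operation can outperform every steady state is classical in process engineering (Bailey 1973). We know of no earlier characterization of capacity under asymmetric slowdown.

## 3. Defining the Service Tree Model and the Agent's Capacity

We begin Part I with a model that keeps only the response structure of an interaction.

**Definition 1 (Service Tree).** A *service tree* is a finite rooted tree whose vertices are contributions. Each edge has a nonnegative length and belongs to either the customer or the agent. For a path $\gamma$ from the root, let $a(\gamma)$ and $b(\gamma)$ be the total lengths of its customer and agent edges. The *customer time* and *agent time* of the tree are

$$
A=\max_\gamma a(\gamma),\qquad B=\max_\gamma b(\gamma).
$$

Customers have independent and identically distributed trees, with $0<\mathrm E[A],\mathrm E[B]<\infty$. The variables $A$ and $B$ are the one-sided durations $\bar\tau^{\mathsf 1}$ and $\bar\tau^{\mathsf 2}$ of Daw and Yom-Tov.

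In their *two-sided Hawkes model*, each vertex independently has $\mathsf{Pois}(\rho_1)$ customer children and $\mathsf{Pois}(\rho_2)$ agent children. Here $\rho_1,\rho_2>0$ and $\rho=\rho_1+\rho_2<1$. The edge lengths are independent, with finite-mean densities $f_1$ and $f_2$. Marked and four-directional Hawkes clusters are also service trees.

When customer $i$ is admitted, at time $s_i$, the root of its tree is reached. Whenever a vertex is reached, all edges to its children begin. Customer edges are traversed at speed $1$ and agent edges at speed $1/h(K_t)$. The customer leaves at the time $e_i$ when its last vertex is reached, and $K_t=|\{i:s_i\le t<e_i\}|$. At a constant level $K$, the duration is therefore

$$
\tau(K)=\max_\gamma\{a(\gamma)+h(K)b(\gamma)\}.
$$

**Assumption 1 (Slowdown).** We have $h(1)=1$, and the relative slowdown $r(x)=h(x)/x$ is nondecreasing on $[1,\infty)$. For some $\sigma\ge1$, the ratio $h(x)/x^\sigma$ is nonincreasing.

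The leading example is $h(x)=x^\sigma$. We also allow a concurrency limit $\kappa\in\{2,3,\dots\}\cup\{\infty\}$.

**Definition 2 (Capacity).** A *policy* admits waiting customers in order while keeping $K_t\le\kappa$. It may use independent randomization and any information about the trees of admitted customers, but none about the others. Start empty with $n$ waiting customers, and let $M_n$ be the time at which all have left. With $V_n$ the infimum of $\mathrm E[M_n]$ over policies, the *capacity* is

$$
\Theta^*=\lim_{n\to\infty}\frac n{V_n}=\sup_n\frac n{V_n}.
$$

The limit exists and equals the supremum because $V_n$ is subadditive. We compare it with the peak of the inverted U,

$$
\Theta_{\rm fix}=\sup_{1\le K\le\kappa}\frac K{\mathrm E[\tau(K)]}.
$$

Fractional levels are allowed here, which only favors the benchmark.

**Remark 1 (Symmetric Slowdown).** Suppose that all edges were slowed by $h$. Divide each instant equally among the customers present. A customer then receives at least $\tau(1)\inf_{1\le K\le\kappa} r(K)$ units of time, so no policy beats the best fixed level. Every gain in this paper is thus due to asymmetry.

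Below, $C$ denotes an absolute constant, and $c_\sigma,C_\sigma$ denote positive constants that depend only on $\sigma$.

## 4. A Min-Max Formula for the Capacity

The two curves in (1) are

$$
\alpha(p)=\int_0^\infty\min\{p,\mathrm P(A>t)\}\,\mathrm dt,\qquad
\beta(p)=\int_0^\infty\big(\mathrm P(B>t)-p\big)^+\mathrm dt .
$$

To account for the concurrency limit, let $\Lambda_\kappa=\min\{\Lambda,\ \kappa/\mathrm E[A]\}$.

**Theorem 1.** *For every service tree distribution,*

$$
\frac{c_\sigma\,\Lambda_\kappa}{\log_2(2+\Lambda_\kappa\mathrm E[A])}\ \le\ \Theta^*\ \le\ C\,\Lambda_\kappa .
$$

*The lower bound is achieved by a nested wave policy (Definition 3). If $h(x)=x^\sigma$ with $\sigma>1$, the logarithm may be replaced by $\log_2(2+\Lambda_\kappa/\Theta_{\rm fix})$.*

The constants do not depend on the size of the trees, their tails, or the dependence between the two sides. The first logarithm is at most $\log_2(2+\kappa)$.

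For polynomial slowdown, the last statement gives an exact criterion. Over any family of services, a fixed concurrency is within a constant factor of optimal if and only if $\Lambda_\kappa/\Theta_{\rm fix}$ is bounded.

### 4.1. What No Policy Can Avoid

Fix a level $k$ and a fraction $p$. If the concurrency falls to $k$ at least once in every $k/p$ admissions or so, the agent must often wait for slow customers. If it does not, the agent time outside the top fraction $p$ must be spent above level $k$. The next result makes this alternative precise, even for a scheduler who knows all trees in advance.

**Proposition 1.** *Let $p\in(0,1]$ and let $k\ge1$ be an integer. Almost surely, for every choice of schedules that admit customers in order,*

$$
\liminf_{n\to\infty}\frac{M_n}n\ \ge\ \frac1{5600}\min\Big\{\frac{\alpha(p)}k,\ r(k+1)\beta(p)\Big\}.
$$

### 4.2. Nested Waves

Different values of $p$ call for different levels $k$. One policy can serve them all by draining a little often and a lot rarely.

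**Definition 3 (Nested Wave Policy).** Take levels $k_1>\dots>k_L\ge1$ and wave sizes $n_1,\dots,n_L$, each dividing the next. Admit the next customer as soon as both of the following hold:

1. $K_t<\kappa$;
2. $K_t<k_j$ for every $j$ such that $n_j$ divides the number of customers admitted so far.

When $L=1$, we call this a *single wave policy*.

**Proposition 2.** *Let $k_1,\dots,k_L\ge 1$ be powers of two with $k_{j+1}=k_j/2$ and $2k_1\le\kappa$. Let $p_0=\mathrm P(B>0)$, let $0<p_j\le p_{j-1}/2$ for $1\le j<L$, and let $p_L=0$. Let $n_j$ be the largest power of two not exceeding $\max\{1,k_j/(8p_{j-1})\}$. Then, as $n\to\infty$ through multiples of $n_L$, the nested wave policy satisfies*

$$
\limsup\frac{\mathrm E[M_n]}n\le C_\sigma\Bigg(\frac{\mathrm E[A]}\kappa+\sum_{j=1}^L\frac{\alpha(p_{j-1})+h(k_j)\beta(p_j)}{k_j}\Bigg).
$$

Proposition 1 involves one scale, whereas Proposition 2 sums over scales. This accounts for the logarithm in Theorem 1. When customer and agent alternate very rapidly, every scale must indeed be paid for.

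**Proposition 3.** *Let $h(x)=x^2$ and let $\kappa\ge2$ be a power of two. There is a service tree distribution with $\Lambda_\kappa\ge\kappa/4$ and $\Theta^*\le\kappa/\log_2(2\kappa)$.*

## 5. The Price of a Fixed Concurrency Level

Part II returns to the inverted U. We first ask how far its peak can be from the capacity. This question has an exact answer.

**Theorem 2.** *Let $\kappa<\infty$.*

*(i) Every service tree distribution satisfies*

$$
\Theta^*\le\frac{\kappa}{h^{-1}(\kappa)}\,\Theta_{\rm fix}.
$$

*(ii) Consider a sequence of distributions along which $A$ is uniformly integrable, $\mathrm E[A]\to a$, $\mathrm E[B]\to b$, and $B\to0$ in probability, where $a,b\in(0,\infty)$. Then, uniformly in $K\in[1,\kappa]$,*

$$
\frac K{\mathrm E[\tau(K)]}\to\frac K{a+h(K)b},\qquad\text{whereas}\qquad\Theta^*\to\frac\kappa{a+\kappa b}.
$$

*(iii) Suppose that $h$ extends to a strictly convex function on $[0,\infty)$ with $h(0)=0$. In the two-sided Hawkes model with any fixed $\rho_1,\rho_2,f_1$, the supremum of $\Theta^*/\Theta_{\rm fix}$ over lognormal $f_2$ equals $\kappa/h^{-1}(\kappa)$. For fixed $\rho$ and $f_1$, the same value is approached as $\rho_2\to0$ with suitable rescalings of any given $f_2$.*

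Part (ii) describes services in which a small share of the conversations contains most of the agent's work. In that limit the inverted U persists at fixed concurrency, yet $h$ disappears from the capacity. The agent performs as though the slowdown were linear.

For example, take $h(x)=x^2$ and $\kappa=9$. Waves can then deliver arbitrarily close to three times the throughput of the best fixed level. This can occur under perfect co-production, $\rho_1=\rho_2$. It can also occur with two exponential kernels when $\rho_2$ is small.

### 5.1. Capacity Along the Spectrum of Interdependence

For the two-sided Hawkes model, one wave size is enough and the logarithm can be dropped.

**Theorem 3.** *In the two-sided Hawkes model, let $m_2$ be the mean and $y_2$ a median of $f_2$, and let*

$$
\Psi=\min\Big\{\frac\kappa{\mathrm E[A]},\ \sup_{K\ge1}\frac K{\alpha(\rho_2)+\rho_2m_2h(K)}\Big\}.
$$

*Then*

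$$
c_\sigma(1-\rho)\,\Psi\le\Theta^*\le C\,\frac{m_2}{y_2}\,\Psi ,
$$

*and a single wave policy achieves the lower bound.*

These bounds are uniform in the customer kernel, in the division of $\rho$ between the sides, and in the relative speed of the sides. They therefore cover both of the spectra studied by Daw and Yom-Tov.

In effect, waves replace the mean customer time by the part carried by the slowest fraction $\rho_2$ of interactions. Since $\alpha(\rho_2)\ge\rho_2\mathrm E[A]$, a fixed level is within a constant of optimal when $\rho_2$, $1-\rho$ and $y_2/m_2$ are bounded away from zero. Toward customer self-production, the order of the throughput changes.

**Corollary 1.** *Let $h(x)=x^\sigma$ with $\sigma>1$, and let $\kappa=\infty$. Fix $\rho,f_1,f_2$ and let $\rho_2=\varepsilon\to0$. Then $\Theta_{\rm fix}\asymp\varepsilon^{-1/\sigma}$, and for every $f_1$ and $f_2$,*

$$
\Theta^*/\Theta_{\rm fix}\asymp\alpha(\varepsilon)^{-(1-1/\sigma)}\to\infty .
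$$

*If $f_1$ is exponential, then $\Theta^*\asymp\varepsilon^{-1}(\log(1/\varepsilon))^{-(1-1/\sigma)}$. If the tail probability of $f_1$ is of order $t^{-\nu}$ with $\nu>1$, then $\Theta^*\asymp\varepsilon^{-1+(1-1/\sigma)/\nu}$.*

With quadratic slowdown and exponential kernels, the peak grows like $\varepsilon^{-1/2}$. The capacity grows almost like its square.

## 6. From the Agent's Capacity to System Staffing

A wave seems to require a reserve of waiting customers. In a large center it does not, because different agents start their waves at different times.

Consider $N$ agents and Poisson arrivals at rate $\lambda N$. A dispatcher holds arrivals in a queue and assigns each permanently to an agent, without knowing the trees of unassigned customers.

**Theorem 4.**

*(i) Start empty, and let $D_n$ be the time by which the first $n$ arrivals have all left. Every policy has $\mathrm E[D_n]\ge n/(N\Theta^*)$. Hence, if $\lambda>\Theta^*$, the expected lag of $D_n$ behind the $n$th arrival grows at least linearly in $n$.*

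*(ii) If $\lambda<\Theta^*$, there is a first-come-first-served policy that has a stationary regime for every $N$. Its stationary wait for an agent tends to zero in probability as $N\to\infty$.*

*(iii) Suppose that each agent has a fixed finite limit of at most $\kappa$, and that no customer waits while an agent is below that limit. If $\lambda>\Theta_{\rm fix}$, the queue length tends to infinity almost surely.*

Part (iii) includes lightest-load routing with any choice of limits. By Theorem 2, such policies can require nearly $\kappa/h^{-1}(\kappa)$ times as many agents as necessary. The policy in (ii) is admissible in the sense of Definition 2, and it may use the trees of admitted customers.

## 7. Discussion and Conclusion

Asymmetric slowdown produces an optimal fixed concurrency level, and it also makes it profitable to leave that level. The available gain is governed by how unevenly customer time and agent time are spread across conversations.

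**Implications for empirical research:** Formula (1) depends on the interaction only through the two marginal laws of $A$ and $B$. These laws and $h$ are thus the quantities to estimate. Mean response times alone cannot show whether a fixed caseload is close to optimal.

**Limits of the results:** Theorems 2 and 4 are exact. The constants in Theorems 1 and 3 are large and have not been optimized, so those theorems identify orders of magnitude rather than the numerical gain at a particular center. Like Daw and Yom-Tov, we assume that a service closes at its last contribution and that every open conversation contributes to the slowdown. Waves may also lengthen individual conversations, which our objective does not penalize.

**Possible directions in stochastic modeling:** The exact capacity for given kernels remains open. So do the effects of systematic closure and of transfers between agents.

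# Appendix

## A. Proofs of the Capacity Formula

### A.1. Preliminaries

The function $\alpha$ is continuous, nondecreasing and concave, with $\alpha(0)=0$ and $\alpha(p)=\mathrm E[A]$ for $p\ge1$. For every event $F$ and every $p>0$,

$$
\mathrm E[A\mathbf 1_F]\le\alpha(\mathrm P(F)),\qquad \alpha(p)=\min_{T\ge0}\big\{pT+\mathrm E[(A-T)^+]\big\}. \tag{2}
$$

The first relation follows by integrating tails. The second is the conditional value-at-risk formula of Rockafellar and Uryasev (2000). It follows by splitting the integral at $T$, with equality at $T=\inf\{t\ge0:\mathrm P(A>t)\le p\}$.

By breaking ties at random, attach to each tree a uniform rank $U$ such that $\{B>w\}=\{U<\mathrm P(B>w)\}$ almost surely. Then $\beta(p)=\mathrm E[B\mathbf 1\{U>p\}]$.

Finally, let

$$
\Phi(x,y)=\inf_{K\ge1}\{x/K+r(K)y\}.
$$

This function is nondecreasing in each argument and positively homogeneous, and $1/\Lambda=\sup_p\Phi(\alpha(p),\beta(p))$. Taking $p=0$ gives $1/\Lambda\ge\mathrm E[B]$.

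**Lemma 1.** *Every schedule has the following properties.*

*(a) Customer $i$ stays at least $A_i$, and exactly $A_i$ if $B_i=0$.*

*(b) The time that customer $i$ is present while $K_t\le k$ is at most $A_i+h(k)B_i$.*

*(c) The shares $S_i=\int_{s_i}^{e_i}\mathrm dt/K_t$ satisfy $\sum_iS_i\le M_n$. If $K_t\ge k\ge1$ throughout the stay of $i$, then $S_i\ge\max_\gamma\{a(\gamma)/\kappa+r(k)b(\gamma)\}$.*

*Proof.* The edges of a path are traversed one after another during the stay, which gives (a). For (b), consider the path to the last contribution. One of its edges is in progress at every moment of the stay, and agent edges have speed at least $1/h(k)$ while $K_t\le k$.

For (c), the shares sum to the time during which $K_t>0$. A unit of customer length adds $1/K_t\ge1/\kappa$ to $S_i$. A unit of agent length adds $h(K_t)/K_t\ge r(k)$. ∎

In particular, $\kappa M_n\ge\sum_iA_i$ and $M_n\ge\sum_iB_i$, so

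$$
1/\Theta^*\ge\max\{\mathrm E[A]/\kappa,\ \mathrm E[B]\}. \tag{3}
$$

### A.2. Proof of Proposition 1

**Step 1: Two deterministic bounds.** Fix a schedule for $n$ customers. Let $\ell_i$ be the first time $t\ge s_i$ at which $K_t\le k$. This is nondecreasing in $i$. A *run* is a maximal set of consecutive customers with the same value of $\ell_i$. For a run $W$, let

$$
N_W(x)=|\{i\in W:A_i>x\}|,\qquad N'_W(w)=|\{i\in W:B_i>w\}|.
$$

Consider the customers present at a time $t$. Those with $\ell_i>t$ all lie in one run, since their $\ell_i$ is the first time after $t$ at which the concurrency is at most $k$. Those with $\ell_i\le t$ are all present at the largest of their times $\ell_i$, so there are at most $k$ of them.

Now mark the $k$ largest values of $A_i$ in each run, or all values if the run is shorter. At most $2k$ marked customers are present at any time. By Lemma 1(a),

$$
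2kM_n\ge\sum_{i\text{ marked}}A_i=\int_0^\infty\sum_W\min\{k,N_W(x)\}\,\mathrm dx. \tag{4}
$$

In each run, at most $k$ customers are still present at the common time $\ell_i$. All the others spend their whole stay at concurrency at least $k+1$. By Lemma 1(c),

$$
M_n\ge r(k+1)\int_0^\infty\sum_W\big(N'_W(w)-k\big)^+\mathrm dw. \tag{5}
$$

Let $m=\lceil64k/p\rceil$, and call a run *long* if it has at least $4m$ members. We use one probabilistic fact. By Chebyshev's inequality, a binomial variable with mean at least $64$ falls below half of its mean with probability at most $1/16$.

**Step 2: Long runs contain at most $n/4$ customers.** Fix $x$ with $u=\min\{p,\mathrm P(A>x)\}>0$. Let $d=4\lceil64k/u\rceil$, so that $4m\le d\le260k/u$. Divide the customers into consecutive blocks of size $d$, ignoring any remainder.

A run with $|W|\ge d$ is long and meets at most $|W|/d+2\le3|W|/d$ blocks. Such runs therefore meet at most $3n/(4d)$ blocks in total. By the strong law, at least $(15/16-o(1))n/d$ blocks contain $k$ or more customers with $A_i>x$. Hence at least $(3/16-o(1))n/d$ blocks contain that many and meet only runs of size less than $d$.

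For each such block, the sum of $\min\{k,N_W(x)\}$ over the runs that meet it is at least $k$. A run of size less than $d$ meets at most two blocks. Thus

$$
\frac1n\sum_W\min\{k,N_W(x)\}\ge\frac{3k}{32d}-o(1)\ge\frac u{2800}-o(1). \tag{6}
$$

**Step 3: Long runs contain more than $n/4$ customers.** Now use blocks of size $m$. A long run contains at least $|W|/m-2\ge|W|/(2m)$ whole blocks. So at least $n/(8m)$ blocks each lie inside a single run.

Fix $w$ with $v=\mathrm P(B>w)>p$, so that $mv\ge64k$. At most $(1/16+o(1))n/m$ of all blocks have fewer than $mv/2$ customers with $B_i>w$. The map $z\mapsto(z-k)^+$ is superadditive on $[0,\infty)$, and $mv/2-k\ge mv/4$. Hence

$$
\frac1n\sum_W\big(N'_W(w)-k\big)^+\ge\frac v{64}-o(1). \tag{7}
$$

**Step 4: Integration.** The error terms in (6) and (7) come from counts in fixed blocks. They depend on the trees and on $x$ or $w$, but not on the schedule. By Fubini's theorem, almost surely they vanish for almost every $x$ and $w$.

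The left sides of (6) and (7) are nonnegative, so we may replace the right sides by their positive parts. By Fatou's lemma, the integrals of these positive parts have lower limits of at least $\alpha(p)/2800$ and $\beta(p)/64$, respectively. Every schedule falls under Step 2 or Step 3, so (4) and (5) give the result. ∎

### A.3. Proof of Proposition 2

Since $k_j/p_{j-1}$ is nondecreasing in $j$, each $n_j$ divides the next. The definition of $n_j$ also gives

$$
(n_j-1)p_{j-1}\le k_j/8,\qquad 1/n_j\le16p_{j-1}/k_j. \tag{8}
$$

By (2), choose $T_j$ with $p_{j-1}T_j+\mathrm E[(A-T_j)^+]=\alpha(p_{j-1})$. We will use the bound $\mathrm E[e^X]\le e^{2\mathrm E[X]}$ for binomial $X$.

Divide the customers into consecutive *$j$-waves* of size $n_j$. The *current* $j$-wave is the one containing the most recently admitted customer. By the admission rule,

$$
\text{fewer than }k_j\text{ of the customers present lie outside the current }j\text{-wave.} \tag{9}
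$$

A *$j$-pause* is the interval from the last admission of a $j$-wave to the next admission, or to $M_n$ for the last wave. There are $n/n_j$ of these, and $K_t$ is nonincreasing within each. We split $[0,M_n)$ according to the value of $K_t$.

**Step 1: Times with $k_j\le K_t<2k_j$, for $1\le j\le L$.** Here $K_t<\kappa$. So either all customers have been admitted, or admission is blocked by a level $k_{j'}\le K_t$, in which case $j'\ge j$. In both cases, $t$ lies in a $j$-pause.

These times form one interval within each $j$-pause. Call the first $T_j$ time units of each such interval *early* and the rest *late*. By (8), the early time totals at most $16np_{j-1}T_j/k_j$. Let $R_j$ be the total late time.

A customer present at a late time was present during the whole early part of that interval. By Lemma 1(b), its total late time is therefore at most

$$
\big(A_i+h(2k_j)B_i-T_j\big)^+\le(A_i-T_j)^++h(2k_j)B_i .
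$$

Call customer $i$ *heavy* if $U_i\le p_j$. When $j=L$, almost surely no customer is heavy. When $j<L$, call a heavy customer *crowded* if its $(j+1)$-wave contains more than $k_j/4$ heavy customers.

By (9), fewer than $k_j/2+k_j/4$ of the customers present are heavy and not crowded. So at every late time, at least $k_j/4$ of those present are either not heavy or crowded. Hence

$$
\frac{k_j}4R_j\le\sum_i(A_i-T_j)^++h(2k_j)\sum_iB_i\mathbf 1\{i\text{ is not heavy, or is crowded}\}.
$$

For $j<L$, let $X$ be the number of other heavy customers in the $(j+1)$-wave of $i$. It is binomial and independent of $(B_i,U_i)$, and its mean is at most $k_j/16$ by (8). Thus $\mathrm P(1+X>k_j/4)\le e^{1-k_j/8}$. The expected time in this step, divided by $n$, is at most

$$
\frac{16\,\alpha(p_{j-1})}{k_j}+\frac{4h(2k_j)}{k_j}\Big(\beta(p_j)+e^{1-k_j/8}\,\mathrm E[B]\Big).
$$

By Assumption 1, $h(2k_j)\le2^\sigma h(k_j)\le(2k_j)^\sigma$. The exponential terms therefore sum over $j$ to at most $C_\sigma\mathrm E[B]$.

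**Step 2: Times with $K_t\ge2k_1$.** By (9), more than $K_t/2$ of the customers present belong to the current $1$-wave. So at least $K_t/4\ge k_1/2$ of them have $B_i=0$, or at least that many have $B_i>0$.

Consider times of the first kind. Those with $K_t=\kappa$ total at most $(4/\kappa)\sum_iA_i$, by Lemma 1(a). The others lie in $1$-pauses. The first $T_1$ time units of these pauses total at most $nT_1/n_1$. After that, every customer present has already stayed for $T_1$, so the remaining time is at most $(2/k_1)\sum_i(A_i-T_1)^+$. The expected total, divided by $n$, is at most

$$
4\mathrm E[A]/\kappa+16\,\alpha(p_0)/k_1 .
$$

For times of the second kind, let $Z_i$ be the number of customers with positive agent time in the $1$-wave of $i$. If that wave is current at such a time, then $K_t\le4Z_i$ and $Z_i\ge k_1/2$. By Lemma 1(b), these times total at most

$$
\frac2{k_1}\sum_i\Big(A_i\mathbf 1\{B_i>0\}+B_i\,h(4Z_i)\mathbf 1\{Z_i\ge k_1/2\}\Big).
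$$

On $\{B_i>0\}$ we have $Z_i=1+X$, where $X$ is binomial, independent of $B_i$, and has mean at most $k_1/8$. For $z\ge1$,

$$
h(4z)\mathbf 1\{z\ge k_1/2\}\le C_\sigma e^{z/2}\mathbf 1\{z\ge k_1/2\}\le C_\sigma e^{z-k_1/4},
$$

and $\mathrm E[e^{1+X-k_1/4}]\le e$. By (2), the expected total, divided by $n$, is at most $2\alpha(p_0)/k_1+C_\sigma\mathrm E[B]$.

**Step 3: Times with $K_t<k_L$.** These occur only after the last admission. The last customer to leave is present at all of them, so they total at most $\max_{i\le n}(A_i+h(k_L)B_i)$. The maximum of $n$ identically distributed integrable variables has expectation $o(n)$.

We now add the three steps. The terms $C_\sigma\mathrm E[B]$ are absorbed, because $\mathrm E[B]\le h(k_L)\beta(p_L)/k_L$. ∎

### A.4. Proof of Theorem 1

**Upper bound.** By (3), it suffices to show that $\Phi(\alpha(p),\beta(p))\le C/\Theta^*$ for each $p>0$. If $\beta(p)=0$, the left side is zero. Otherwise, let $k\ge0$ be the smallest integer with $h(k+1)\beta(p)\ge\alpha(p)$.

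If $k=0$, then $\Phi(\alpha(p),\beta(p))\le2\mathrm E[B]$, and (3) applies. If $k\ge1$, then $h(k)\beta(p)<\alpha(p)$, so

$$
\Phi(\alpha(p),\beta(p))\le\frac{2\alpha(p)}k,\qquad r(k+1)\beta(p)\ge\frac{\alpha(p)}{2k}.
$$

Proposition 1 and Fatou's lemma now give the claim with $C=22400$.

**Lower bound.** Write $\lambda=\Lambda_\kappa$. We first show that

$$
r(k)\beta(p)\le1/\lambda\quad\text{whenever }1\le k\le\lambda\alpha(p). \tag{10}
$$

We may assume $\beta(p)>0$. For $K<k$, the expression $\alpha(p)/K+r(K)\beta(p)$ is at least $1/\lambda+\beta(p)$. For $K\ge k$, it is at least $r(k)\beta(p)$. Its infimum is at most $1/\lambda$, which proves (10).

Let $k_1$ be the largest power of two not exceeding $\max\{1,\lambda\alpha(p_0)/2\}$. Then

$$
2k_1\le\max\{2,\lambda\mathrm E[A]\}\le\kappa,\qquad \alpha(p_0)/k_1\le4/\lambda.
$$

Put $k_j=2^{1-j}k_1$, and let $L$ be the first index with $r(k_L)\mathrm E[B]\le1/\lambda$. This holds at the latest when $k_L=1$, so $L\le\log_2(2k_1)\le\log_2(2+\lambda\mathrm E[A])$.

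If $L\ge2$, then $2\le k_1\le\lambda\alpha(p_0)/2$. For $1\le j<L$, let $p_j$ be the smallest solution of $\lambda\alpha(p_j)=k_j$. By concavity, $\alpha(p_j)\le\alpha(p_{j-1})/2\le\alpha(p_{j-1}/2)$, so $0<p_j\le p_{j-1}/2$.

Proposition 2 therefore applies. Each term in its sum is at most $5/\lambda$, by (10) and the choice of $L$. Also $\mathrm E[A]/\kappa\le1/\lambda$. Hence $1/\Theta^*\le C_\sigma L/\lambda$.

Finally, let $h(x)=x^\sigma$ with $\sigma>1$, and suppose $L\ge2$. Then $\mathrm E[A]\ge k_1/\lambda$ and $\mathrm E[B]>k_{L-1}^{1-\sigma}/\lambda$. For every $K$,

$$
\frac{\mathrm E[\tau(K)]}K\ge\max\Big\{\frac{\mathrm E[A]}K,\,K^{\sigma-1}\mathrm E[B]\Big\}\ge\mathrm E[A]^{1-1/\sigma}\,\mathrm E[B]^{1/\sigma}\ge\frac{2^{(L-2)(1-1/\sigma)}}\lambda .
$$

Thus $L\le C_\sigma\log_2(2+\lambda/\Theta_{\rm fix})$. ∎

### A.5. Proof of Proposition 3

Write $\kappa=2^J$. A customer has type $j\in\{0,\dots,J\}$ with probability $\pi4^{-j}$, where the normalizing constant $\pi$ lies in $[3/4,1]$. Type $j$ has $A=2^j$ and $B=8^j/\kappa^2$. Its tree is a path of $m=8\kappa^3$ *pairs*. Each pair is a customer edge of length $A/m$ followed by an agent edge of length $B/m$.

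We have $\mathrm E[A]\le2$. If $p$ lies between $\mathrm P(\text{type}>j)$ and $\mathrm P(\text{type}\ge j)$, then

$$
\alpha(p)\le\sum_{i\ge j}2^{-i}\le2^{1-j},\qquad\beta(p)\le\kappa^{-2}\sum_{0\le i\le j}2^i\le2^{1+j}\kappa^{-2}.
$$

Taking $K=\kappa2^{-j}$ gives $\Phi(\alpha(p),\beta(p))\le4/\kappa$. Hence $\Lambda_\kappa\ge\kappa/4$.

Now take any schedule. Suppose that the concurrency equals a constant $K$ during some pair. That pair adds

$$
\frac{A/K+BK}m\ge\frac{2\sqrt{AB}}m
$$

to the customer's share. The right side is $2\cdot4^j/(\kappa m)\le2\kappa/m$.

The concurrency changes at no more than $2n$ times, and each such time is interior to at most $\kappa$ pairs. Discarding those pairs, Lemma 1(c) gives

$$
\frac{\mathrm E[M_n]}n\ge2\mathrm E\big[\sqrt{AB}\big]-\frac{4\kappa^2}m=\frac{2\pi(J+1)}\kappa-\frac1{2\kappa}\ge\frac{J+1}\kappa .\qquad∎
$$

## B. Proofs of the Consequences for Concurrency and Staffing

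Two of the proofs below use the following coupling of Hawkes clusters with a common $\rho$. Generate a tree with $\mathsf{Pois}(\rho)$ offspring and give every edge a length from $f_1$. Let $A^0$ be the length of its longest path, which is integrable. Then, independently with probability $\rho_2/\rho$, turn each edge into an agent edge with a new length from $f_2$. Under this coupling $A\le A^0$, and $\mathrm P(A=A^0,\,B=0)\to1$ as $\rho_2\to0$.

### B.1. Proof of Theorem 2

**(i)** Let $K_0=h^{-1}(\kappa)\in[1,\kappa]$. Lemma 1(c) with $k=1$ gives $S_i\ge\tau_i(K_0)/\kappa$. Hence

$$
\Theta^*\le\frac\kappa{\mathrm E[\tau(K_0)]}\le\frac\kappa{K_0}\Theta_{\rm fix}. \tag{11}
$$

**(ii)** By (2) and uniform integrability, $\alpha(p)\to0$ as $p\to0$, uniformly along the sequence. Choose $\delta\to0$ slowly enough that $q=\mathrm P(B>\delta)\to0$. We have

$$
A\mathbf 1\{B\le\delta\}+h(K)B\mathbf 1\{B>\delta\}\le\tau(K)\le A+h(K)B.
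$$

Taking expectations gives

$$
\mathrm E[A]-\alpha(q)+h(K)(\mathrm E[B]-\delta)\le\mathrm E[\tau(K)]\le\mathrm E[A]+h(K)\mathrm E[B].
$$

This proves the first limit. With (11), it also gives $\limsup\Theta^*\le\kappa/(a+\kappa b)$.

For the reverse inequality, fix $n$ and admit each of $n$ customers as soon as $K_t<\kappa$. Call a customer *demanding* if $B_i>\delta$, and let $H$ be the number of demanding customers. Every other customer stays at most $A_i'=A_i+h(\kappa)\delta$. There are three cases.

- If $H=0$, then $M_n\le\sum_iA'_i/\kappa+\max_iA'_i$, since $K_t=\kappa$ until the last admission.
- If $H=1$, then at each time either a non-demanding customer is present or the demanding one is alone. By Lemma 1(b) with $k=1$, $M_n\le\sum_iA_i'+\sum_iB_i$.
- If $H\ge2$, then $M_n\le\sum_iA_i'+h(\kappa)\sum_iB_i\mathbf 1\{B_i>\delta\}$.

By (2), $\mathrm E[\max_iA_i]\le n\alpha(1/n)$ and $\mathrm E[A_i\mathbf 1\{H\ge1\}]\le\alpha(nq)$. By independence, $\mathrm E[B_i\mathbf 1\{H\ge2\}]\le nq\,\mathrm E[B]$. Therefore

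$$
\frac1{\Theta^*}\le\frac{\mathrm E[M_n]}n\le\frac{\mathrm E[A]}\kappa+\mathrm E[B]+\alpha(1/n)+\alpha(nq)+h(\kappa)\big(nq\,\mathrm E[B]+3\delta\big).
$$

Taking the limit along the sequence and then letting $n\to\infty$ gives $\limsup1/\Theta^*\le a/\kappa+b$.

**(iii)** Let $d$ be a subgradient of $h$ at $K_0$. Strict convexity and $h(0)=0$ give $dK_0>\kappa$. For a given $a>0$, set $b=a/(dK_0-\kappa)$. Then

$$
a+h(K)b\ge a+b\big(\kappa+d(K-K_0)\big)=bdK,
$$

with equality at $K_0$. Along any sequence as in (ii) with these values of $a$ and $b$, we thus have $\Theta_{\rm fix}\to K_0/(a+\kappa b)$ and $\Theta^*/\Theta_{\rm fix}\to\kappa/K_0$. It remains to construct such sequences.

Fix $\rho_1,\rho_2,f_1$, which fixes the law of $A$, and let $a=\mathrm E[A]$. Give agent edges the law of $e^{vZ-v^2/2}$, where $Z$ is standard normal, and let $v\to\infty$. These lengths have mean one and tend to zero in probability. Since the tree is finite, $B\to0$ in probability.

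The root has an agent child with probability $1-e^{-\rho_2}$, so $\mathrm E[B]\ge1-e^{-\rho_2}$. Rescaling the agent lengths to make $\mathrm E[B]=b$ therefore uses bounded factors. The rescaled sequence satisfies the hypotheses of (ii).

For the last claim, use the coupling above with $a=\mathrm E[A^0]$, and rescale $f_2$ so that $\mathrm E[B]=b$ for every $\rho_2$. The hypotheses of (ii) again hold as $\rho_2\to0$. ∎

### B.2. Proof of Theorem 3

The expected number of agent edges is $\rho_2/(1-\rho)$. Hence $p_0\le\rho_2/(1-\rho)$ and $\mathrm E[B]\le\rho_2m_2/(1-\rho)$. By concavity, $\alpha(p_0)\le\alpha(\rho_2)/(1-\rho)$.

Given $K\ge1$, let $k_1$ be the largest power of two not exceeding $\min\{K,\kappa/2\}$. Then $r(k_1)\le r(K)$ and $\alpha(p_0)/k_1\le2\alpha(p_0)/K+4\mathrm E[A]/\kappa$. Apply Proposition 2 with $L=1$, and choose $K$ within a factor two of optimal. This gives

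$$
\frac1{\Theta^*}\le C_\sigma\Big(\frac{\mathrm E[A]}\kappa+\frac{\Phi(\alpha(\rho_2),\rho_2m_2)}{1-\rho}\Big),
$$

which is the lower bound.

For $w<y_2$, the number of agent edges at the root that are longer than $w$ is Poisson with mean at least $\rho_2/2$. So $\mathrm P(B>w)\ge1-e^{-\rho_2/2}\ge\rho_2/4$, and hence

$$
\beta(\rho_2/8)\ge\rho_2y_2/8. \tag{12}
$$

Also $\alpha(\rho_2/8)\ge\alpha(\rho_2)/8$, and $y_2\le2m_2$ by Markov's inequality. Taking $p=\rho_2/8$ yields

$$
\frac1\Lambda\ge\frac{y_2}{16m_2}\,\Phi(\alpha(\rho_2),\rho_2m_2).
$$

The upper bound now follows from Theorem 1. ∎

### B.3. Proof of Corollary 1

Let $\bar F$ be the tail of $f_1$, and let $\varepsilon\le\rho/2$. Considering the edges at the root, and using the coupling, gives

$$
\rho\bar F(t)/4\le\mathrm P(A>t)\le\mathrm P(A^0>t). \tag{13}
$$

Hence $\mathrm E[A]\asymp1$, $\alpha(\varepsilon)\ge\varepsilon\mathrm E[A]$, and $\alpha(\varepsilon)\to0$. By (12) and the first paragraph of Appendix B.2, $\mathrm E[B]\asymp\varepsilon$.

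When $y=O(x)$, we have $\Phi(x,y)\asymp x^{1-1/\sigma}y^{1/\sigma}$. The lower bound is the weighted arithmetic-geometric mean inequality. For the upper bound, take $K=\max\{1,(x/y)^{1/\sigma}\}$.

Since $\mathrm E[\tau(K)]$ is within a factor two of $\mathrm E[A]+h(K)\mathrm E[B]$, we obtain $\Theta_{\rm fix}\asymp\varepsilon^{-1/\sigma}$. Theorem 3 gives $\Theta^*\asymp\varepsilon^{-1/\sigma}\alpha(\varepsilon)^{-(1-1/\sigma)}$.

For the special cases, note that $A^0$ is at most a sum of $Y$ independent lengths. The tree size $Y$ is Borel distributed, is independent of the lengths, and has an exponential moment.

If $f_1$ is exponential, this sum also has an exponential moment, and (13) gives $\alpha(\varepsilon)\asymp\varepsilon\log(1/\varepsilon)$. If $\bar F(t)\asymp t^{-\nu}$, then $\mathrm P(A^0>t)\le\mathrm E[Y\bar F(t/Y)]=O(t^{-\nu})$, and (13) gives $\alpha(\varepsilon)\asymp\varepsilon^{1-1/\nu}$. ∎

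### B.4. Proof of Theorem 4

We first record that a policy may plan with fictitious customers.

**Lemma 2.** *If some customers are deleted from a schedule and the others keep their admission times, then no remaining customer leaves later.*

*Proof.* Otherwise, let $t$ be the earliest original departure time of a customer who now leaves later. Before $t$, every customer present in the new schedule is present in the original one. So all edges move at least as fast as before. By induction along each path, every contribution of that customer occurs by time $t$, a contradiction. ∎

**(i)** We may assume $\mathrm E[D_n]<\infty$. Some agent receives a number $Q\le n$ of the first $n$ arrivals with $\mathrm E[Q]\ge n/N$.

A single agent with $n'$ waiting customers can simulate the whole system up to time $D_n$. Whenever the simulation gives one of the first $n$ arrivals to the chosen agent, a real customer is admitted, if any remain. All other customers are fictitious, with independently generated trees. Since trees are unknown before assignment, the simulation has the correct law. By Lemma 2, the admitted real customers have left when it ends.

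Repeat this independently until all $n'$ customers are served. By Wald's identity, the expected number of repetitions is at most $(n'+n)/\mathrm E[Q]$. A second application gives

$$
V_{n'}\le\frac{n'+n}{\mathrm E[Q]}\,\mathrm E[D_n].
$$

Dividing by $n'$ and letting $n'\to\infty$ gives $\mathrm E[D_n]\ge\mathrm E[Q]/\Theta^*\ge n/(N\Theta^*)$.

**(ii)** Choose $n$ and a policy with $\theta=n/\mathrm E[M_n]>\lambda$. Let each agent run independent copies of this policy back to back. Treat each planned admission as an *offer*. It is filled by the head of the queue, or by a fictitious customer if the queue is empty. Each agent follows the plan computed with the fictitious customers included, which is feasible by Lemma 2.

We may attach the trees to the offers rather than to the customers. The agents' offer processes $O_1,\dots,O_N$ are then independent of one another and of the arrivals. They are regenerative with rate $\theta$, and we take their stationary versions. Write the arrival process as a sum of independent Poisson processes $P_1,\dots,P_N$ of rate $\lambda$.

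Since $\theta>\lambda$, the construction of Loynes (1962) gives a finite stationary queue. Its length is the largest excess of arrivals over offers in an interval ending at the present time.

Fix $x>0$. A customer arriving at time $0$ waits longer than $x$ only if, for some $s\ge0$,

$$
\frac1N\sum_{j=1}^NO_j(-s,x]\le\frac1N\sum_{j=1}^NP_j[-s,0). \tag{14}
$$

As $s_0\to\infty$, monotone convergence gives $\mathrm E[\inf_{s\ge s_0}O_1(-s,0]/s]\to\theta$. The variable $\sup_{s\ge1}P_1[-s,0)/s$ is integrable, so dominated convergence gives $\mathrm E[\sup_{s\ge s_0}P_1[-s,0)/s]\to\lambda$. Fix $s_0$ such that the first expectation exceeds the second.

By the law of large numbers over $j$, the probability that (14) holds for some $s\ge s_0$ tends to zero. On $[0,s_0]$, the two sides of (14) are monotone in $s$, so they converge uniformly to $\theta(s+x)$ and $\lambda s$. The probability that (14) holds for some $s\le s_0$ therefore also tends to zero.

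**(iii)** Let agent $j$ have limit $\kappa_j$, and view the system as $G=\sum_j\kappa_j$ slots. While the queue is nonempty, every slot is full. Successive new occupants of a slot of agent $j$ then have independent durations distributed as $\tau(\kappa_j)$.

Start from any state. Until the queue empties, the number of admissions in the next $t$ time units is at most a sum $R(t)$ of $G$ independent renewal counts, each including a renewal at time zero. The law of $R$ does not depend on the state, and almost surely

$$
\frac{R(t)}t\to\sum_j\frac{\kappa_j}{\mathrm E[\tau(\kappa_j)]}\le N\Theta_{\rm fix}<\lambda N .
$$

The largest excess of $R(t)$ over the arrivals is thus almost surely finite. Hence there is a $q$ such that a queue of length at least $q$ never empties with probability at least $1/2$. On that event, the queue tends to infinity.

Choose $\delta>0$ with $\mathrm P(A>\delta)>0$. From any state, with a fixed positive probability, $G+q$ customers arrive within time $\delta$ and the next $G$ customers admitted all have $A>\delta$. At most $G$ customers are then admitted during this time, so the queue reaches $q$.

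We repeat this attempt whenever it fails or the queue later empties. Each attempt succeeds with conditional probability bounded away from zero, so almost surely one of them does. ∎
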